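\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Admissible solutions from non-stationary data]{Admissible solutions of the Euler equations from non-stationary rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Euler equations; Admissible solutions; Weak-strong uniqueness; Vortex stretching.}
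\subjclass[2020]{35A02, 35D30, 35Q31.}

\begin{abstract}
Cheskidov, Zeng and Zhang proved that admissible solutions of the Euler equations branch immediately from rough data in $C^{1-\kappa}(\T^d)$ or $W^{1,p}(\T^d)$, under an intermittency condition and a strong form of stationarity. We determine the dimensions in which stationarity can be removed. For $d=2$ it can, together with the intermittency and regularity assumptions: every $L^2$ datum with $2^n\|\Delta_nv_0\|_{L^\infty}\ge n^{10\log n}$ for large $n$ has infinitely many global solutions with continuous, strictly decreasing energy. This covers an open dense subset of each H\"older space below Lipschitz. For $d\ge3$ it cannot: we construct data which satisfy all the other hypotheses and have a unique admissible solution on a prescribed time interval. We also give a roughness criterion for non-uniqueness in every dimension which requires no structure of the datum.
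\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Sharpness of weak-strong uniqueness}

This paper concerns the Cauchy problem
\begin{equation}\label{euler}
\partial_tu+(u\cdot\nabla)u+\nabla p=0,\qquad \div u=0,\qquad u(0)=v_0
\end{equation}
on $\T^d=\R^d/\mathbb Z^d$, $d\ge2$. After a Galilean transformation, $v_0$ belongs to the space $H$ of divergence-free $L^2$ fields with zero mean. We write $\P$ for the orthogonal projection onto $H$, $\nabla^s$ for the symmetric gradient, and $\|\cdot\|_p$ for the spatial $L^p$ norm. A weak solution $u\in C_w([0,T];H)$ is \emph{admissible} if $\|u(t)\|_2\le\|v_0\|_2$ for all $t$. If $u$ is admissible and $U$ is a smooth solution, then
\begin{equation}\label{rel}
\|u(t)-U(t)\|_2\le\|u(0)-U(0)\|_2\exp\int_0^t\|\nabla^sU\|_\infty\,ds .
\end{equation}
This inequality underlies the weak-strong uniqueness principle of Lions \cite{Li,DLS}.

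De Lellis and Sz\'ekelyhidi \cite{DLS} showed that admissibility alone does not give uniqueness, and the data for which it fails are dense in $H$ \cite{SW}. Deciding the question for a \emph{given} datum is harder. Non-uniqueness is known for flat or regular vortex sheets \cite{Sz,MS} and for a truncated power-law vortex \cite{Me}. Recently Cheskidov, Zeng and Zhang \cite{CZZ} found a condition in terms of the Littlewood--Paley blocks $\Delta_nv_0$. For $q<p$, their intermittency dimensions $D_{n,q,p}\in[0,d]$ are determined up to $O(1/n)$ by
\begin{equation}\label{dim}
\|\Delta_nv_0\|_p\simeq2^{(d-D_{n,q,p})(\frac1q-\frac1p)n}\|\Delta_nv_0\|_q .
\end{equation}
For $v_0\in C^{1-\kappa}$, $0<\kappa<1$, they assume that for all large $n,m$:
\begin{itemize}
\item[(H1)] $|D_{n,2,\infty}-D_{m,1,\infty}|\le\kappa_1$, where $0\le\kappa_1<\kappa$;
\item[(H2)] $\|\Delta_nv_0\|_\infty\gtrsim2^{-(1-\kappa_2)n}$, where $\kappa_2>(\kappa+\kappa_1)/2$.
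\end{itemize}
For $v_0\in W^{1,p}$, $2<p<\infty$, they assume instead, with $\kappa_*\in(0,d]$ and $C_*\in(0,1/4)$:
\begin{itemize}
\item[(H1)$'$] $d-D_{n,2,p}\ge\kappa_*$ and $|D_{n,1,p}-D_{m,2,p}|\le\kappa_*C_*/p$;
\item[(H2)$'$] $\|\Delta_nv_0\|_p\gtrsim2^{-(1+\kappa_*C_*/p)n}$.
\end{itemize}

\begin{theorem}[\cite{CZZ}]\label{thm-czz}
Let $v_0$ satisfy one of these two sets of hypotheses. Suppose that $v_0$ is \emph{stable under radial multipliers}, that is, every bounded real radial Fourier multiplier maps $v_0$ to a stationary solution. Then \eqref{euler} has infinitely many admissible solutions in $C([0,\infty);L^2)$, whose energy starts to decrease at $t=0$.
\end{theorem}

The stability assumption forces $v_0$ to be a steady state. For steady states the problem has since been solved by Armegioiu \cite{Ar}: uniqueness is equivalent to an Osgood condition on the velocity increments. The extension to time-dependent flows in \cite{Ar} requires information on the solution at positive times. The remaining question is whether \emph{roughness of the initial datum alone} forces non-uniqueness. We use the following form of the conclusion, modelled on \cite{CZZ}.

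\begin{definition}
A datum $v_0\in H$ \emph{has an energy channel} if there is a continuous, strictly decreasing $e^{\rm l}:[0,\infty)\to(0,\infty)$ with $e^{\rm l}(0)=\|v_0\|_2^2$ and the following property. For every continuous $e$ with $e^{\rm l}\le e\le\|v_0\|_2^2$, there are infinitely many weak solutions $u\in C([0,\infty);H)$ of \eqref{euler} such that $\|u(t)\|_2^2=e(t)$ for all $t\ge0$.
\end{definition}

Such a datum has infinitely many admissible solutions on every interval $[0,T]$. Our first result answers the question positively in two dimensions.

\begin{theorem}[Roughness suffices in dimension two]\label{thm-2d}
Let $d=2$, and let $v_0\in H$ satisfy
\begin{equation}\label{rough}
\max_{j\le n}2^j\|\Delta_jv_0\|_\infty\ge n^{10\log n}\qquad\text{for all large }n.
\end{equation}
Then $v_0$ has an energy channel. In particular, this holds if the inequality in {\rm(H2)} is satisfied with any $\kappa_2>0$, or if {\rm(H1)$'$} and {\rm(H2)$'$} are satisfied.
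\end{theorem}

Our second result answers it negatively in all other dimensions.

\begin{theorem}[Roughness does not suffice in higher dimensions]\label{thm-3d}
There is $\kappa_0>0$ such that for all $d\ge3$, $0<\kappa\le\kappa_0$ and $0<T<\infty$ there is $v_0\in H\cap C^{1-\kappa}(\T^d)$ with the following properties.
\begin{itemize}
\item[(i)] For $1\le p\le\infty$ and large $n$, $\|\Delta_nv_0\|_p\simeq2^{-(1-\kappa+3/p)n}$. Hypotheses {\rm(H1)} and {\rm(H2)} hold. For $p=5/(2\kappa)$, we have $v_0\in W^{1,p}$, and {\rm(H1)$'$} and {\rm(H2)$'$} hold.
\item[(ii)] There is exactly one admissible solution of \eqref{euler} on $[0,T]$, and it conserves energy.
\end{itemize}
\end{theorem}

\subsection{General result: weak-strong uniqueness and vortex stretching}

Regard $\curl y=(\partial_iy_j-\partial_jy_i)_{ij}$ as a matrix, with the Euclidean norm. The vorticity needed to approximate $v\in H$ within $\ve$ is
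\[
\LL(v,\ve):=\inf\big\{\|\curl y\|_\infty:\ y\in H\cap C^\infty,\ \|v-y\|_2\le\ve\big\}.
\]
It is non-increasing in $\ve$. Set $\theta(v):=\liminf_{\ve\to0}\log\LL(v,\ve)/\log(1/\ve)$.

\begin{theorem}\label{thm-gen}
A datum $v_0\in H$ has an energy channel in each of the following cases:
\begin{itemize}
\item[(i)] $d=2$ and $\log\LL(v_0,e^{-b})\ge9\log^2b$ for all large $b$;
\item[(ii)] $d\ge2$ and $\theta(v_0)>d-2$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor-int}
Let $d\ge3$, let $v_0\in H\cap C^{1-\kappa}$ satisfy {\rm(H1)} and {\rm(H2)}, and put $D=\liminf_nD_{n,2,\infty}$. If
\[
\kappa_2-\kappa_1>(d-2)\Big(1-\kappa_2+\frac{d-D}2\Big),
\]
then $v_0$ has an energy channel.
\end{corollary}

\begin{corollary}\label{cor-open}
For every $0<\kappa<1$, the data with an energy channel contain an open dense subset of $H\cap C^{1-\kappa}(\T^2)$ in the H\"older norm.
\end{corollary}

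\subsection{Comments on main results}\mbox{}

\smallskip\noindent{\bf $\bullet$ The class of data.}
Condition \eqref{rough} involves no upper bound and no symmetry. For $d=2$, Theorem \ref{thm-gen} applies whenever the vorticity is at least $c|x-x_0|^{-\kappa}$ in a small sector with vertex $x_0$, whatever it does elsewhere. Indeed, testing against a bump of width comparable to $\rho$ in the sector gives $\LL(v_0,\rho^2)\gtrsim\rho^{-\kappa}$. Corollary \ref{cor-open} contrasts with the well-posedness for generic data in $L^2(\T^2)$ \cite{Ga}.

\smallskip\noindent{\bf $\bullet$ The class of solutions.}
As in \cite{CZZ}, our solutions are only known to lie in $C_tL^2_x$. Non-uniqueness with $L^p$ vorticity at positive times is obtained, for specially constructed data, in \cite{Ch,Co,HQSZ}.

\smallskip\noindent{\bf $\bullet$ Optimality.}
The range $\kappa_2>0$ in Theorem \ref{thm-2d} is optimal. A Lipschitz shear flow with a corner satisfies the inequality in (H2) with $\kappa_2=0$, and weak-strong uniqueness applies to it. Roughness along an arbitrary subsequence is also insufficient. If $n_{k+1}\ge2^{n_k}$, then \eqref{rel}, applied to the partial sums, gives uniqueness for $v_0=\sum_k2^{-n_k/2}\cos(2\pi2^{n_k}x_1)e_2$.

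By Theorems \ref{thm-3d} and \ref{thm-gen}, the critical value of $\theta(v_0)$ is $0$ for $d=2$ and lies in $(0,d-2]$ for $d\ge3$. We do not determine it for $d\ge3$. We also do not know whether the factor $n^{10\log n}$ can be lowered to an Osgood rate, or whether uniqueness in Theorem \ref{thm-3d} persists for all time.

\subsection{Novelties of the proof}\mbox{}

\smallskip\noindent{\bf $\bullet$ Backward propagation of vorticity bounds.}
If there is no energy channel, duality produces approximate Euler flows whose errors are exponentially small compared with their accumulated strain. This starting point is not new. It is a form of Armegioiu's converse to the relative energy inequality \cite{Ar}, which builds on Brenier \cite{Br}, Vorotnikov \cite{Vo}, and Demmel and Wiedemann \cite{DW}. The difficulty for non-stationary data is that the approximate flow might quickly become regular. We show that a time of small strain, followed backward, would give too good an approximation of $v_0$. An iteration along a sequence of times tending to zero then makes the accumulated strain infinite.

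\smallskip\noindent{\bf $\bullet$ Regularization by vortex compression.}
For $d=3$ the flow can in fact become Lipschitz at once. The mechanism is the time reversal of the blow-up of Elgindi \cite{El} and of C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}. As in \cite{CMZ}, we start at the singular time, truncate the small scales, and let the outer vorticity compress the inner vorticity. The expansion of the velocity is in the spirit of Kiselev and \v Sver\'ak \cite{KS}. There are two additional ingredients. Placing the vorticity near the horizontal plane allows a datum which is homogeneous near the origin and smooth elsewhere. A weighted estimate controls the loss of axial symmetry caused by periodicity.

\section{Approximate Euler flows}\label{sec-dual}

For completeness we prove the form of the duality argument that we need. The ideas in this section come from \cite{Br,Vo,DW,Ar}. Put $E_0=\|v_0\|_2^2$.

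\begin{proposition}\label{prop-dual}
Suppose that $v_0\in H\setminus\{0\}$ has no energy channel. Then there is $T\in(0,1]$ such that for every $b_0$ there are a smooth field $w$ on $[0,T]\times\T^d$, with $w(t)\in H$, and a smooth decreasing function $B:[0,T]\to[b_0,\infty)$ satisfying
\begin{gather}
-a(t)\Id\le\nabla^sw(t,x)\le(d-1)a(t)\Id,\label{strain}\\
\|w(0)-v_0\|_2+\int_0^t\|f\|_2\,ds\le e^{-B(t)},\label{error}
\end{gather}
where $a:=-B'$ and $f:=\partial_tw+\P(w\cdot\nabla w)$.
\end{proposition}

\subsection{Energy channels}

We use the following periodic version of the convex integration theorem of \cite{DLS}.

\begin{theorem}[{\cite[Theorem 2]{Wi}}]\label{thm-ci}
Let $\bar v\in C_w([0,\infty);H)$, and let $U$ be a continuous symmetric matrix field on $(0,\infty)\times\T^d$ whose trace extends to an element of $C_b([0,\infty);L^1)$. Suppose that for $t>0$ the field $\bar v$ and the traceless part of $U$ are smooth, $\partial_t\bar v+\P\div U=0$, and $U>\bar v\otimes\bar v$. Then there are infinitely many weak Euler solutions $u\in C_w([0,\infty);H)$ with $u(0)=\bar v(0)$ and, for every $t>0$, $|u(t)|^2=\tr U(t)$ a.e.
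\end{theorem}

A \emph{subsolution} on $[0,T)$ consists of $v\in C_w([0,T);H)$ with $v(0)=v_0$ and a weakly measurable family of symmetric matrix measures $V_t$ such that
\[
\partial_tv+\P\div V=0,\qquad V_t\ge v(t)\otimes v(t)\,dx,\qquad \tr V_t(\T^d)\le E_0\quad\text{for a.e. }t.
\]
Convex combinations of subsolutions are subsolutions. Every datum has a global subsolution, obtained as a limit of Galerkin approximations \cite[Lemma 1]{DW}.

\begin{lemma}\label{lem-channel}
Suppose that for every $T\in(0,1]$ some subsolution on $[0,T)$ satisfies $\|v(t)\|_2^2<E_0$ at some time. Then $v_0$ has an energy channel.
\end{lemma}

\begin{proof}
Take subsolutions with $\|v^n(t_n)\|_2^2<E_0$ and $t_n\to0$. After $t_n$, replace the $n$-th one by a global subsolution with datum $v^n(t_n)$. Their convex combination $(v,V)$ with weights $2^{-n}$, $n\ge1$, satisfies
\[
E_0-\tr V_t(\T^d)\ge\sum_{t_n<t}2^{-n}\big(E_0-\|v^n(t_n)\|_2^2\big).
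\]
The right side is positive and non-decreasing for $t>0$. Hence it is at least $3\delta(2t)$ for some continuous, strictly increasing $\delta$ with $\delta(0)=0$. Put $e^{\rm l}=E_0-\delta$.

Let $(\chi_j)_{j\in\mathbb Z}$ be a smooth partition of unity on $(0,\infty)$ with $\supp\chi_j\subset[2^{j-1},2^{j+1}]$. Let $(v_{(j)},V_{(j)})$ be the space-time mollification of $(v,V)$ at a scale $\ell_j<2^{j-2}$. By Jensen's inequality, $\bar v=\sum\chi_jv_{(j)}$ and $\bar V=\sum\chi_jV_{(j)}$ satisfy $\bar V\ge\bar v\otimes\bar v$. Moreover,
\[
\int\tr\bar V(t)\,dx\le E_0-3\delta(t),\qquad
\partial_t\bar v+\P\div\bar V=g:=\sum\chi_j'(v_{(j)}-v).
\]
The field $G=-2\nabla^s\Delta^{-1}g$ is smooth, symmetric and traceless, with $\div G=-g$ and $\|G\|_2\le C\|g\|_{H^{-1}}$. Since $v$ is continuous in $H^{-1}$, we can choose the $\ell_j$ so that $d\|G(t)\|_1\le\delta(t)$ and $\|\bar v(t)-v(t)\|_{H^{-1}}\le t$.

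Given a continuous $e$ with $e^{\rm l}\le e\le E_0$, set $U=\bar V+G+(|G|+c(t))\Id$, where $c(t)$ is determined by $\int\tr U\,dx=e(t)$. Then $c\ge\delta/d$, so $U>\bar v\otimes\bar v$. As $t\to0$ we have $\bar v(t)\rightharpoonup v_0$ and $\|\bar v(t)\|_2^2\le e(t)\le E_0$. Thus $\bar v(t)\to v_0$ strongly, and $\tr U(t)\to|v_0|^2$ in $L^1$. Theorem \ref{thm-ci} gives infinitely many solutions with energy $e$. They are strongly continuous, since they are weakly continuous and have continuous norm.
\end{proof}

\subsection{Proof of Proposition \ref{prop-dual}}

By Lemma \ref{lem-channel}, there is $T\le1/2$ such that every subsolution on $[0,2T)$ has $\|v(t)\|_2^2\equiv E_0$. Let $\mathcal C$ be the convex set of pairs $(v,V)$, where $v\in L^2(0,2T;H)$ and $V\ge v\otimes v\,dx\,dt$ is a finite symmetric matrix measure on $[0,2T]\times\T^d$. The subset $\mathcal K$ on which $\tr V$ has mass at most $2TE_0$ is convex, and compact for the weak and weak-$*$ topologies. For a smooth function $h\ge1$ on $[0,2T]$ and a smooth field $\Phi$ with $\Phi(t)\in H$ and $\Phi(2T)=0$, define
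\[
\mathcal F=\frac{E_0}2\int h\,dt-\frac12\int h\,d\tr V-\int\langle v,\partial_t\Phi\rangle\,dt-\int\nabla\Phi:dV-\langle v_0,\Phi(0)\rangle .
\]
The infimum over $(h,\Phi)$ is $-\infty$ unless $(v,V)$ is a subsolution, in which case $\mathcal F=0$. Given $\ve>0$, the minimax theorem therefore provides $(h,\Phi)$ with $\mathcal F\le\ve$ on $\mathcal K$. The mass constraint holds strictly at $(0,0)$, so it has a non-negative Lagrange multiplier. Thus, after adding a non-negative constant to $h$, we have $\mathcal F\le\ve$ on all of $\mathcal C$.

Put $\eta(t)=\int_t^{2T}h$, $w=\Phi/\eta$ and $a=h/(2\eta)$. The field $w$ is smooth up to time $2T$. Since positive semidefinite atoms can be added to $V$, we must have $a\Id+\nabla^sw\ge0$. As $\nabla^sw$ is traceless, \eqref{strain} follows. For $v=w+z$ and $V=v\otimes v$, integration by parts gives
\[
\mathcal F=\frac{\eta(0)}2\|v_0-w(0)\|_2^2-\int_0^{2T}\eta\,\Big(\langle z,f\rangle+\langle z,(a\Id+\nabla^sw)z\rangle\Big)dt .
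\]
Choosing $z=-f/(2da)$ and using \eqref{strain}, we get
\[
\frac{\eta(0)}2\|v_0-w(0)\|_2^2+\frac1{2d}\int_0^{2T}\frac{\eta^2}h\|f\|_2^2\,dt\le\ve .
\]
Since $\int_0^th\eta^{-2}\le1/\eta(t)$, the Cauchy--Schwarz inequality yields \eqref{error} with $B=\frac12\log(\eta/(8d\ve))$. Finally $B'=-a$, and $\eta\ge T$ on $[0,T]$. Hence $B\ge b_0$ there if $\ve$ is small. \qed

\section{Backward vorticity estimates}\label{sec-back}

Let $w,B,a,f$ be as in Proposition \ref{prop-dual}. Constants in this section depend only on $d$.

\begin{lemma}\label{lem-log}
Let $y\in H\cap C^\infty$, $\Lambda\ge1$ and $0<\ve\le1/2$. If $\|\nabla^sy\|_\infty\le\Lambda$, then $\LL(y,\ve)\le C\Lambda\log(\Lambda/\ve)$.
\end{lemma}

\begin{proof}
Since $\Delta y=2\div\nabla^sy$, we have $2^j\|\Delta_jy\|_\infty\le C\Lambda$. So $\sum_{j\le n}\Delta_jy$ has vorticity at most $C(n+1)\Lambda$ and lies within $C2^{-n}\Lambda$ of $y$. Take $n\simeq\log(\Lambda/\ve)$.
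\end{proof}

The next lemma is a quantitative form of Kelvin's circulation theorem. It rests on the classical transport of the velocity as a one-form, which is also used, for a different purpose, in \cite[Section 12]{Ar}. It is the source of the threshold $d-2$.

\begin{lemma}\label{lem-kelvin}
Let $0\le s\le t\le T$, $\Theta\ge B(s)-B(t)$ and $\ve\ge e^{-B(t)}$. Then
\[
\LL\big(w(s),2e^{(d-1)\Theta}\ve\big)\le e^{(d-2)\Theta}\LL(w(t),\ve).
\]
\end{lemma}

\begin{proof}
Define $(L_w\psi)_i=w\cdot\nabla\psi_i+\sum_j\psi_j\partial_iw_j$. Given a smooth $\psi(t)\in H$ with $\|\psi(t)-w(t)\|_2\le\ve$, solve the linear equation $\partial_t\psi+L_w\psi=0$ backward to time $s$, and put $y=\P\psi$. The operator $L_w$ maps gradients and constants to gradients, and $\P L_ww=\P(w\cdot\nabla w)$. Hence $z=w-y$ satisfies $\partial_tz+\P L_wz=f$, and by \eqref{strain},
\[
\frac12\frac d{dt}\|z\|_2^2=-\langle z,(\nabla^sw)z\rangle+\langle f,z\rangle\ge-(d-1)a\|z\|_2^2-\|f\|_2\|z\|_2 .
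\]
Together with \eqref{error}, this gives $\|z(s)\|_2\le2e^{(d-1)\Theta}\ve$.

The matrix $\Omega=\curl y=\curl\psi$ satisfies
\[
(\partial_t+w\cdot\nabla)\Omega_{ij}=-\sum_k(\partial_iw_k\,\Omega_{kj}+\partial_jw_k\,\Omega_{ik}).
\]
At a given point, use an orthonormal eigenbasis of $\nabla^sw$, with eigenvalues $\sigma_i$. For $i\ne j$ we have $\sigma_i+\sigma_j=-\sum_{k\ne i,j}\sigma_k\le(d-2)a$. Therefore
\[
\tfrac12(\partial_t+w\cdot\nabla)|\Omega|^2=-\sum_{i\ne j}(\sigma_i+\sigma_j)\Omega_{ij}^2\ge-(d-2)a|\Omega|^2,
\]
and $\|\Omega(s)\|_\infty\le e^{(d-2)\Theta}\|\Omega(t)\|_\infty$. Take the infimum over $\psi(t)$.
\end{proof}

Near $t=0$ the strain of $w$ may be very large. The following estimate does not involve it.

\begin{lemma}\label{lem-short}
There is $c>0$ with the following property. If $\Lambda\ge1$, $e^{-B(s)}\le\ve\le1/2$, $\LL(w(s),\ve)\le\Lambda$ and $s\Lambda\log(\Lambda/\ve)\le c$, then $\LL(v_0,9\ve)\le C\Lambda$.
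\end{lemma}

\begin{proof}
Take a smooth field in $H$ within $\ve$ of $w(s)$ and with vorticity at most $2\Lambda$. Its $H^1$ norm is at most $C\Lambda$. Mollifying it at scale $\ve/(C\Lambda)$, we obtain $y(s)$ with
\[
\|y(s)-w(s)\|_2\le2\ve,\qquad\|\curl y(s)\|_\infty\le2\Lambda,\qquad\|\curl y(s)\|_{C^{1/2}}\le C\Lambda(\Lambda/\ve)^{1/2}.
\]
Let $y$ be the smooth Euler solution with this value at time $s$, and follow it backward. As long as $\int_t^s\|\nabla y\|_\infty\le1$, the vorticity equation and the Schauder estimate show that the last two bounds persist up to a constant factor (see \cite[Chapter 4]{MB}). Splitting at frequency $2^n\simeq\Lambda/\ve$, we get
\[
\|\nabla y\|_\infty\le C(n+1)\|\curl y\|_\infty+C2^{-n/2}\|\curl y\|_{C^{1/2}}\le C\Lambda\log(\Lambda/\ve).
\]
If $c$ is small, a continuity argument shows that $y$ is smooth on $[0,s]$, with $\int_0^s\|\nabla y\|_\infty\le1$ and $\|\curl y(0)\|_\infty\le C\Lambda$. The difference $z=w-y$ solves $\partial_tz+\P(w\cdot\nabla z+z\cdot\nabla y)=f$. Hence $\|z(0)\|_2\le3(2\ve+\int_0^s\|f\|_2)$, and \eqref{error} gives $\|v_0-y(0)\|_2\le9\ve$.
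\end{proof}

\section{Proof of Theorems \ref{thm-gen} and \ref{thm-2d}}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
Suppose that $v_0$ has no energy channel, and take $T$ from Proposition \ref{prop-dual}. For $0<\delta\le1/(2d)$ put
\[
\Psi(b)=(d-2)(1+\delta)b+\frac{2\log^2b}{\log(1+\delta)}+4\log b+\log\frac1T .
\]
We can fix $\delta$ so that
\begin{equation}\label{psi}
\log\LL\big(v_0,e^{-(1-d\delta)b}\big)>\Psi(b)\qquad\text{for all large }b.
\end{equation}
In case (i) take $\delta=1/4$ and note that $2/\log(5/4)<9$. In case (ii) take $\delta$ with $(1-d\delta)\theta(v_0)>(d-2)(1+\delta)$.

Let $b_0$ be large, and let $w,B$ be given by Proposition \ref{prop-dual}. Define
\[
b_k=(1+\delta)^kb_0,\qquad t_0=T,\qquad t_{k+1}=t_k\,b_k^{-4}e^{-(d-2)\delta b_k}.
\]
Summing a geometric and an arithmetic progression, we find
\begin{equation}\label{tk}
\log(1/t_{k+1})\le\Psi(b_k)\le Cb_k .
\end{equation}
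Here and below, $C$ is independent of $k$ and $b_0$. We claim that $B(t_k)\ge b_k$ for all $k$. This contradicts the boundedness of $B$ on $[0,T]$ and proves the theorem.

The claim holds for $k=0$. Write $b=b_k$ and $s=t_{k+1}$, and suppose that $B(t_k)\ge b$ but $B(s)<(1+\delta)b$. Then $\int_s^{t_k}a\le\delta b$. Since $s\le t_k/2$, there is $t\in[t_k/2,t_k]$ with $a(t)\le2\delta b/t_k$. By \eqref{strain}, \eqref{tk} and Lemma \ref{lem-log},
\[
\LL(w(t),e^{-b})\le Cb^2/t_k .
\]
Lemma \ref{lem-kelvin} with $\Theta=\delta b$ gives $\LL(w(s),\ve)\le\Lambda$, where
\[
\ve=2e^{-(1-(d-1)\delta)b},\qquad\Lambda=\frac{Cb^2e^{(d-2)\delta b}}{t_k}=\frac C{b^2s}.
\]
By \eqref{tk}, $s\Lambda\log(\Lambda/\ve)\le C/b$. For large $b_0$, Lemma \ref{lem-short} therefore applies and yields
\[
\LL(v_0,9\ve)\le C\Lambda\le1/s\le e^{\Psi(b)}.
\]
As $9\ve\le e^{-(1-d\delta)b}$, this contradicts \eqref{psi}. The claim follows by induction.
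\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2d}]
For smooth $y\in H$ we have $2^j\|\Delta_jy\|_\infty\le C\|\curl y\|_\infty$. Bernstein's inequality for $v_0-y$ then gives
\[
2^j\|\Delta_jv_0\|_\infty\le C\LL(v_0,\ve)+C2^{j(1+d/2)}\ve .
\]
For $d=2$, \eqref{rough} thus implies $\LL(v_0,4^{-n})\gtrsim n^{10\log n}$. Taking $n=\lfloor b/\log4\rfloor$, we obtain the hypothesis of Theorem \ref{thm-gen}(i).

The inequality in (H2) clearly implies \eqref{rough} if $\kappa_2>0$. Under (H1)$'$ and (H2)$'$, interpolation and \eqref{dim} give, for $g=\Delta_nv_0$,
\[
\|g\|_\infty\ge\|g\|_p\big(\|g\|_p/\|g\|_2\big)^{\frac2{p-2}}\gtrsim2^{\kappa_*n/p}\|g\|_p\gtrsim2^{-n+\kappa_*(1-C_*)n/p},
\]
which again implies \eqref{rough}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-int}]
Let $g=\Delta_nv_0$. If $\|v_0-y\|_2\le\frac12\|g\|_2$, then $\frac12\|g\|_2^2\le\langle g,\Delta_ny\rangle\le C2^{-n}\|g\|_1\|\curl y\|_\infty$. By \eqref{dim}, (H1) and (H2),
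\[
\LL\big(v_0,\tfrac12\|g\|_2\big)\gtrsim2^n\frac{\|g\|_2^2}{\|g\|_1}\gtrsim2^{(\kappa_2-\kappa_1)n},\qquad
\|g\|_2\ge2^{-(1-\kappa_2+\frac{d-D}2+o(1))n}.
\]
Hence $\theta(v_0)>d-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-open}]
Theorem \ref{thm-2d} applies on the open set where $\liminf_n2^{(1-\kappa)n}\|\Delta_nv\|_\infty>0$. To see that this set is dense, add to a given $v$ the field $c\sum_{n\ge1}\pm2^{-(1-\kappa)n}\cos(2\pi2^nx_1)e_2$, whose H\"older norm is $O(c)$. With the projectors of \cite{CZZ}, $\Delta_n$ selects exactly the $n$-th term of this series. For one of the two signs, the $n$-th block of the perturbed field has $L^\infty$ norm at least $c2^{-(1-\kappa)n}$.
\end{proof}

\section{Proof of Theorem \ref{thm-3d}}\label{sec-3d}

\subsection{Initial data and the main estimate}

We work on $\T^3$, represented by $Q=[-\frac12,\frac12]^3$, and regard the vorticity as a vector. Put
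\[
r=(x_1^2+x_2^2)^{1/2},\qquad Z(x)=(-x_2,x_1,0),\qquad S=\operatorname{diag}(-1,-1,2).
\]
Fix a nonzero odd function $\Gamma\in C_c^\infty(-e^{-13},e^{-13})$ which is non-negative on $(0,\infty)$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $\chi_N(\rho)=\chi(32\rho)(1-\chi(2^N\rho))$ for integers $N\ge6$, and $\chi_\infty(\rho)=\chi(32\rho)$. Define
\begin{equation}\label{data}
q_0^N=\kappa|x|^{-1-\kappa}\,\Gamma(x_3/r)\,\chi_N(|x|),\qquad\omega_0^N=q_0^NZ .
\end{equation}
Since $Z\cdot\nabla q_0^N=0$, the field $\omega_0^N$ is divergence-free. It has zero mean, so it is the curl of a unique $v_0^N\in H$. Our datum will be a multiple of $v_0^\infty$.

We use the radial weights
\[
\lambda=|x|^{-\kappa},\qquad P=1+t\lambda,\qquad m=\frac\lambda P=\frac1{t+|x|^\kappa}.
\]

\begin{proposition}\label{prop-main}
There are $A\ge1$ and $\kappa_0>0$ such that, for $0<\kappa\le\kappa_0$ and $N<\infty$, the smooth Euler solution $u$ with datum $v_0^N$ exists up to time $T_0=1/(32A^2)$. With $\omega=\curl u$, it satisfies
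\begin{equation}\label{boot}
|\omega|\le A\kappa\lambda P^{-2},\qquad|\nabla u|\le A^2m\qquad\text{on }[0,T_0]\times(Q\setminus\{0\}),
\end{equation}
and
\begin{equation}\label{intlip}
\int_0^{T_0}\|\nabla u\|_\infty\,dt\le A^2(2+\kappa N\log2).
\end{equation}
\end{proposition}

We assume \eqref{boot} on some interval $[0,T']\subset[0,T_0]$ and improve both bounds by a factor $2$. The superscript $N$ is omitted. Constants $C$ depend only on $\Gamma$ and $\chi$, while $C_A$ and $O_A(\cdot)$ may also depend on $A$. We first choose $A$ large, and then $\kappa$ small in terms of $A$. By the \emph{slope} of a positive radial function $F$ we mean $\rho\,\partial_\rho\log F$, where $\rho=|x|$. The slopes of $\lambda$, $P$ and $m$ lie in $[-\kappa,0]$.

\subsection{Symmetries and trajectories}

Let $\mathcal G$ be the group generated by the three coordinate reflections and the exchange of $x_1$ and $x_2$. By uniqueness of smooth solutions, $u(t,Rx)=Ru(t,x)$ for $R\in\mathcal G$. Thus $u(t,0)=0$, and the flow $X(t,\alpha)$ of $u$ preserves $Q$ and the coordinate planes. A traceless matrix commuting with $\mathcal G$ is a multiple of $S$, so $\nabla u(t,0)\in\R S$.

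Let $D_t=\partial_t+u\cdot\nabla$. Integrating \eqref{boot} along rays gives $|u|\le2A^2|x|m$. Since $tm\le1$, it follows that $D_tP=\lambda(1+O(A^2\kappa))$, and hence
\begin{equation}\label{traj}
|u|\le2A^2,\qquad\big|D_t|x|^\kappa\big|\le2A^2\kappa,\qquad\tfrac12m\le D_t\log P\le\tfrac65m .
\end{equation}
Along a trajectory $x=X(t,\alpha)$ we therefore have
\begin{equation}\label{traj2}
\int_0^tm\le2\log P,\qquad\int_0^t\lambda P^{-3/2}\le4,\qquad P^{-4A^2}\le\frac{|x|}{|\alpha|}\le P^{4A^2},
\end{equation}
and $|(\nabla X)^{-1}|\le CP^{2A^2}$. The function $q=q_0\circ X^{-1}$ consequently satisfies
\begin{equation}\label{qbound}
|q|+|x||\nabla q|\le C\kappa\lambda|x|^{-1}P^{C_A}.
\end{equation}

By the choice of $T_0$, both $q$ and $\omega$ are supported in $\{|x|\le1/8\}$. We extend them by zero from $Q$ to $\R^3$. On $Q$ we can write
\begin{equation}\label{bs}
u=K\omega+h,\qquad K\omega(x)=\frac1{4\pi}\int_{\R^3}\frac{\omega(y)\times(x-y)}{|x-y|^3}\,dy,\qquad\|h\|_{C^2(Q)}\le C\|\omega\|_1\le CA\kappa,
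\end{equation}
where $h$ comes from the smooth part of the periodic Green function. Both terms are divergence-free and $\mathcal G$-equivariant.

\subsection{Weighted estimates}

Let $\Sigma=\{1/4\le|y|\le4\}$ and $M=C_1A^2$, with $C_1$ a large absolute constant. Write $F_\rho(y)=F(t,\rho y)$. In estimates on $\Sigma$, the weights $\lambda$ and $P$ are evaluated at radius $\rho\in(0,1]$.

\begin{lemma}\label{lem-holder}
We have $\|\omega_\rho\|_{C^{1/4}(\Sigma)}\le C_A\kappa\lambda P^M$.
\end{lemma}

\begin{proof}
Put $W=\min(|x|/\rho,1)P^{-M}$, so that $D_t\log W\le(2A^2-M/2)m$. Since $|\omega|\le m$, the vorticity equation gives $|D_t\nabla\omega|\le CA^2m|\nabla\omega|+Cm|\nabla^2u|$. Hence
\[
\frac d{dt}\int W^4|\nabla\omega|^4\le(CA^2-2M)\int mW^4|\nabla\omega|^4+C\int_QmW^4|\nabla^2u|^4 .
\]
The slope of $mW^4$ lies in $[-1,5]$. Thus $mW^4$ is a Muckenhoupt $A_4$ weight on $\R^3$, with an absolute constant. By \eqref{bs} and the weighted Calder\'on--Zygmund inequality \cite[Chapter V]{St}, the last term is at most $C\int mW^4|\nabla\omega|^4+C(A\kappa)^4$. For large $C_1$ the derivative is therefore at most $C(A\kappa)^4$. As $|\nabla\omega_0|\le C\kappa|x|^{-1-\kappa}$, we obtain $\|W\nabla\omega\|_4\le CA\kappa\rho^{-1/4-\kappa}$. Now rescale and use Morrey's inequality and \eqref{boot}.
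\end{proof}

For an axisymmetric flow in $\R^3$ we would have $\omega=qZ$. On the torus this is nearly true.

\begin{lemma}\label{lem-axi}
We have $|\omega-qZ|\le\kappa|x|^{1/20}\le4\kappa\lambda P^{-2}$ on $Q\setminus\{0\}$.
\end{lemma}

\begin{proof}
Write $[Y,Y']=Y\cdot\nabla Y'-Y'\cdot\nabla Y$. Let $\xi=((\nabla X)Z)\circ X^{-1}$ and $\zeta=\xi-Z$. These fields are smooth and divergence-free. Since $\nabla X(t,0)$ commutes with $\nabla Z$, we have $\zeta=O(|x|^2)$ at the origin. Cauchy's formula gives $\omega=q\xi$, and $\xi\cdot\nabla q=0$. Therefore $[\xi,\omega]=0$, that is,
\[
[Z,\omega]=-[\zeta,\omega]=\curl F,\qquad F:=\zeta\times\omega .
\]
The operator $K$ commutes with rotations, and $K\curl$ is the Leray projection $\P_{\R^3}$. From $D_t\xi=\xi\cdot\nabla u$ we obtain
\begin{equation}\label{zeta}
D_t\zeta=\zeta\cdot\nabla u+[Z,u]=\zeta\cdot\nabla u+\P_{\R^3}F+[Z,h],\qquad\zeta|_{t=0}=0 .
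\end{equation}
Since $h(0)=0$, $\nabla h(0)\in\R S$ and $[Z,Sx]=0$, we have $|[Z,h]|\le CA\kappa|x|^2$.

Let $R$ be the reflection in one of the four planes $x_1=0$, $x_2=0$, $x_1=\pm x_2$. Each of the fields $Y=Z,\xi,\omega,F$ satisfies $Y(Rx)=-RY(x)$. Let $F_j$ be the restriction of $F$ to $\Sigma_j=\{2^j\le|x|<2^{j+1}\}$. In $\{|x|<2^j\}$, the field $\P_{\R^3}F_j$ is the gradient of a harmonic function which is odd across all four planes. So $\P_{\R^3}F_j$ and its gradient vanish at the origin, and
\[
|\P_{\R^3}F_j(x)|\le C|x|^22^{-5j}\|F_j\|_1\qquad\text{for }|x|\le2^{j-1}.
\]
Together with the $L^2$ bound, this gives $\|\P_{\R^3}F_j\|_{L^2(\Sigma_i)}\le C\min(1,2^{7(i-j)/2})\|F_j\|_2$. By Young's inequality for sequences,
\begin{equation}\label{schur}
\|\varpi\,\P_{\R^3}F\|_2\le C\|\varpi F\|_2\qquad\text{for every radial weight $\varpi$ with slope in }[-3,-2].
\end{equation}

Now let $\widetilde W=|x|^{-3}P^{-M}$, so that $D_t\log\widetilde W\le(6A^2-M/2)m$. By \eqref{zeta},
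\[
\frac d{dt}\int_Q\widetilde W^2|\zeta|^2\le(CA^2-M)\int_Qm\widetilde W^2|\zeta|^2+\int_Qm^{-1}\widetilde W^2\big(|\P_{\R^3}F|^2+|[Z,h]|^2\big).
\]
The integrals converge because of the quadratic vanishing at the origin. Apply \eqref{schur} with $\varpi=m^{-1/2}\widetilde W$, and use $|F|\le m|\zeta|$. For large $C_1$ the right side is at most $C(A\kappa)^2$. Hence $\|\widetilde W\zeta\|_{L^2(Q)}\le CA\kappa$.

By this bound, \eqref{qbound} and Lemma \ref{lem-holder}, the field $Y=\omega-qZ=q\zeta$ satisfies
\[
\|Y_\rho\|_{L^2(\Sigma)}\le C_A\kappa^2\rho^{1/2}\lambda P^{C_A},\qquad\|Y_\rho\|_{C^{1/4}(\Sigma)}\le C_A\kappa\lambda P^{C_A}.
\]
We interpolate and use $P\le2\lambda$. For small $\kappa$,
\[
\|Y_\rho\|_{L^\infty(\Sigma)}\le C\|Y_\rho\|_{L^2(\Sigma)}^{1/7}\|Y_\rho\|_{C^{1/4}(\Sigma)}^{6/7}\le C_A\kappa^{8/7}\rho^{1/14-C_A\kappa}\le\kappa\rho^{1/20}.
\]
The second inequality of the lemma follows from $\lambda P^{-2}\ge|x|^\kappa/4$.
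\end{proof}

\subsection{The leading strain}

Define
\[
k(x)=\frac3{8\pi}\frac{r^2x_3}{|x|^5},\qquad\sigma(t,\rho)=\int_{|x|>\rho}q(t,x)k(x)\,dx,\qquad\mathcal E=1+\lambda P^{-3/2}.
\]
The flow preserves the sign of $x_3$, so $qk\ge0$. Also $qk\le C|qZ||x|^{-3}$. By \eqref{boot} and Lemma \ref{lem-axi},
\begin{equation}\label{sigma}
0\le-\rho\,\partial_\rho\sigma\le CA\kappa\lambda P^{-2},\qquad0\le\sigma\le CA\int_0^\lambda\frac{d\lambda'}{(1+t\lambda')^2}=CAm .
\end{equation}

\begin{lemma}\label{lem-exp}
On $Q\setminus\{0\}$ we have
\begin{equation}\label{exp}
|\nabla u(t,x)-\sigma(t,|x|)S|\le C_A\kappa\,\mathcal E .
\end{equation}
Moreover, with $\mu(t,\alpha)=\int_0^t\sigma(s,|X(s,\alpha)|)\,ds$,
\begin{equation}\label{flow}
X_i(t,\alpha)=\alpha_i\exp\big(S_{ii}\,\mu(t,\alpha)+O_A(\kappa)\big),\qquad i=1,2,3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=|x|$. The function $\beta=A\kappa\lambda P^{-2}$ bounds $|\omega|$ and has slope in $[-\kappa,\kappa]$. With a smooth radial partition of unity, split $\omega$ into parts supported in $\{|y|\le\rho/2\}$, $\rho\Sigma$ and $\{|y|\ge2\rho\}$.

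The inner part contributes at most $C\rho^{-3}\int_{|y|<\rho}\beta\le C\beta(\rho)$ to $\nabla K\omega(x)$.

The middle part contributes at most $C_\gamma\|\omega_\rho\|_{C^\gamma(\Sigma)}$, by the Schauder estimate. Choose $\gamma$ with $4\gamma(M+2)=1/2$. Interpolation between \eqref{boot} and Lemma \ref{lem-holder} bounds this by $C_A\kappa\lambda P^{-3/2}$.

For the outer part $\omega_{\rm out}$, replacing $x$ by $0$ costs at most $C\rho\int_{|y|>2\rho}\beta|y|^{-4}\le C\beta(\rho)$. By symmetry, $\nabla K\omega_{\rm out}(0)$ is a multiple of $S$. Differentiating the third component of \eqref{bs} along the axis gives
\[
\nabla K\omega_{\rm out}(0)=\Big(\frac3{8\pi}\int\frac{y_3\,Z(y)\cdot\omega_{\rm out}(y)}{|y|^5}\,dy\Big)S .
\]
By Lemma \ref{lem-axi}, the coefficient is $\sigma(t,\rho)+O(\beta(\rho)+\kappa)$. Adding the bound on $\nabla h$ proves \eqref{exp}.

For $0<\tau\le1$, we have $\mathcal E(t,\tau\rho)\le\tau^{-\kappa}\mathcal E(t,\rho)$ and, by \eqref{sigma},
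\[
0\le\sigma(t,\tau\rho)-\sigma(t,\rho)\le CA\kappa\,\tau^{-\kappa}\log(1/\tau)\,\mathcal E(t,\rho).
\]
Since $u_i=0$ on $\{x_i=0\}$, the quotient $u_i/x_i$ is the average over $\tau\in(0,1)$ of $\partial_iu_i$ at the point where $x_i$ is replaced by $\tau x_i$. That point has norm between $\tau\rho$ and $\rho$. Hence $|u_i/x_i-S_{ii}\sigma(t,|x|)|\le C_A\kappa\mathcal E$. By \eqref{traj2}, the integral of $\mathcal E$ along a trajectory is at most $5$, and \eqref{flow} follows.
\end{proof}

Next we bound the compression from below. Put
\[
g(\nu)=\int_{|x|=1}\Gamma(x_3/r)\,k(e^{\nu S}x)\,d\mathcal H^2(x)>0,\qquad L=2+\frac4{g(0)}.
\]
The numerator $r^2x_3$ of $k$ is invariant under $e^{\nu S}$. On the support of $\Gamma(x_3/r)$, the quantity $|e^{\nu S}x|^2=e^{-2\nu}r^2+e^{4\nu}x_3^2$ decreases for $0\le\nu\le4$. Hence \emph{$g$ is increasing on $[0,4]$}. This is the reason for the choice of $\Gamma$. Note that $L$ does not depend on $A$.

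\begin{lemma}\label{lem-lower}
If $x\in\supp q(t)$ and $t|x|^{-\kappa}\ge2L$, then $\sigma(t,|x|)\ge3/t$.
\end{lemma}

\begin{proof}
Define $\rho_*$ by $\rho_*^\kappa=t/L$, so that $|x|\le\rho_*<1/32$. By monotonicity it suffices to show that $t\sigma(t,\rho)\ge3$ for some $\rho\ge\rho_*$. The trajectory through $x$ starts in $\{|\alpha|\ge2^{-N}\}$, so \eqref{traj} gives
\[
2^{-\kappa N}\le\frac t{2L}+2A^2\kappa t\le2^{-\kappa}\rho_*^\kappa .
\]
Thus $\rho_*\ge2^{1-N}$, and $\chi_N=1$ on $[\rho_*,1/32]$.

Consider a trajectory which meets $\{|y|\ge\rho_*\}$ during $[0,t]$. By \eqref{traj}, $|X|^\kappa$ varies along it by a factor $1+O_A(\kappa)$. Hence $|X|$ varies by at most a factor $C_A$, and $\lambda\le2L/t$ on it. Put $\nu(s,\rho)=\int_0^s\sigma(s',\rho)\,ds'$. For $s\le t$ and $|\alpha|\ge\rho_*$, \eqref{sigma} gives $\mu(s,\alpha)=\nu(s,|\alpha|)+O_A(\kappa)$. By \eqref{flow},
\[
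k(X(s,\alpha))=(1+O_A(\kappa))\,k\big(e^{\nu(s,|\alpha|)S}\alpha\big).
\]

Let $s\le t$ and $\rho_*\le\rho\le1$. Then $\sigma(s,\rho)\le C_A/t$, and $\sigma(s,\rho)$ is the integral of the non-negative function $q_0(\alpha)k(X(s,\alpha))$ over $\{|X(s,\alpha)|>\rho\}$. Replacing this set by $\{|\alpha|>\rho\}$ changes the integral by at most $\sigma(s,\rho/C_A)-\sigma(s,C_A\rho)=O_A(\kappa/t)$. Using polar coordinates, we conclude that
\begin{equation}\label{model}
\sigma(s,\rho)=I(s,\rho)+O_A(\kappa/t),\qquad I(s,\rho):=\int_\rho^1\chi_N(\tau)\,g(\nu(s,\tau))\,\kappa\tau^{-1-\kappa}\,d\tau .
\end{equation}

The function $\nu$ is continuous, non-decreasing in $s$, non-increasing in $\rho$, and zero at $\rho=1$. If $\nu(t,\rho_*)\le4$, then
\[
tI(t,\rho_*)\ge t\,g(0)(\rho_*^{-\kappa}-32^\kappa)\ge g(0)(L-2)=4,
\]
and we take $\rho=\rho_*$. Otherwise, choose $\rho>\rho_*$ with $\nu(t,\rho)=4$. Since $g$ increases on $[0,4]$, the function $I(\cdot,\rho)$ is non-decreasing on $[0,t]$. Hence
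\[
4=\int_0^t\sigma(s,\rho)\,ds\le tI(t,\rho)+O_A(\kappa).
\]
In both cases \eqref{model} gives $t\sigma(t,\rho)\ge4-C_A\kappa\ge3$.
\end{proof}

\subsection{Closure of the estimates}

\begin{proof}[Proof of Proposition \ref{prop-main}]
Follow a trajectory $x=X(t,\alpha)$ in the support of $q$. Once $P\ge1+2L$, Lemma \ref{lem-lower} and \eqref{traj} give $\partial_t\mu\ge3/t\ge3m\ge\frac52D_t\log P$. Therefore $e^{-\mu}\le CP^{-5/2}$ at all times. By \eqref{flow} and \eqref{traj2},
\[
|qZ|(t,x)=|q_0(\alpha)|\,r(x)\le C\kappa|\alpha|^{-\kappa}e^{-\mu}\le C\kappa\lambda P^{4A^2\kappa-5/2}\le C\kappa\lambda P^{-2}.
\]
Combining this with Lemma \ref{lem-axi}, and using \eqref{sigma}, \eqref{exp} and $\mathcal E\le3m$, we get
\[
|\omega|\le C\kappa\lambda P^{-2},\qquad|\nabla u|\le(CA+C_A\kappa)m .
\]
For $A$ large and then $\kappa$ small, these improve \eqref{boot} by a factor $2$.

The improved bounds also hold at $t=0$. Indeed, there the first bound and Lemmas \ref{lem-holder} and \ref{lem-axi} follow directly from \eqref{data}, and the proofs of \eqref{sigma} and \eqref{exp} need no other estimate. Since $\omega$ vanishes near the origin, the best constants in \eqref{boot} depend continuously on time. So \eqref{boot} holds in $[0,T_0]$ as long as the smooth solution exists.

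Put $t_N=2^{-\kappa N}$. For $t\ge t_N$ we use $\|\nabla u\|_\infty\le A^2/t$. For $t\le t_N$, \eqref{traj} shows that $\omega$ vanishes in the ball $\{|x|^\kappa<t_N/2\}$. There $\nabla u$ is harmonic, so the maximum principle and \eqref{boot} give $\|\nabla u\|_\infty\le2A^2/t_N$. These bounds allow us to continue the solution up to $T_0$, and they imply \eqref{intlip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3d}]
Decrease $\kappa_0$ so that $A^2\kappa_0\le1/2$. Let $u^N$ be the solutions of Proposition \ref{prop-main}, and put $v_0=v_0^\infty$. If $d>3$, regard these fields as independent of $x_4,\dots,x_d$, with the remaining components zero. For $N\le N'\le\infty$,
\[
\|v_0^{N'}-v_0^N\|_2\le C\|\omega_0^{N'}-\omega_0^N\|_2\le C2^{-N}.
\]
By \eqref{rel} and \eqref{intlip}, every admissible solution $u$ with datum $v_0^{N'}$ satisfies
\[
\sup_{t\le T_0}\|u(t)-u^N(t)\|_2\le C_A2^{-N+A^2\kappa N}\le C_A2^{-N/2}.
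\]
Taking $u=u^{N'}$ shows that $(u^N)$ converges in $C([0,T_0];H)$. The limit is an energy-conserving weak solution with datum $v_0$. Taking $N'=\infty$ shows that every admissible solution with datum $v_0$ equals this limit. The scaling $u\mapsto cu(ct,x)$ with $c=T_0/T$ proves (ii) for the datum $cv_0$.

Part (i) is unaffected by this scaling, and its first assertion is Lemma \ref{lem-lp} below. It gives $v_0\in C^{1-\kappa}$ and $D_{n,q,p}\to d-3$ for $q<p$. So (H1) and (H2) hold with $\kappa_1=\kappa/2$ and $\kappa_2=\kappa$. If $p=5/(2\kappa)$, then $\omega_0^\infty\in L^p$, and hence $v_0\in W^{1,p}$. Since $3/p-\kappa=1/(2p)$, (H1)$'$ and (H2)$'$ hold with $\kappa_*=5/2$ and $C_*=1/5$.
\end{proof}

\section{Appendix: Littlewood--Paley blocks of the singular datum}

\begin{lemma}\label{lem-lp}
For $1\le p\le\infty$ and large $n$, we have $\|\Delta_nv_0^\infty\|_p\simeq2^{-(1-\kappa+3/p)n}$.
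\end{lemma}

\begin{proof}
The field $\omega_*=\kappa|x|^{-1-\kappa}\Gamma(x_3/r)Z$ on $\R^3$ is homogeneous of degree $-\kappa$ and smooth away from the origin. Its Fourier transform is therefore homogeneous and smooth away from the origin. It does not vanish identically there, because $\omega_*$ is not a polynomial. Hence the Euclidean blocks of $\omega_*$ are $2^{\kappa n}F(2^nx)$, with $F$ a nonzero Schwartz field.

The difference $\omega_*-\omega_0^\infty$ is smooth on $\R^3$, and its derivatives of order $j$ are $O((1+|x|)^{-\kappa-j})$. Its blocks are thus $O(2^{-jn}(1+|x|)^{-j})$ for every $j$. After periodization,
\[
\Delta_n\omega_0^\infty(x)=2^{\kappa n}F(2^nx)+O(2^{-4n})\qquad\text{on }Q .
\]
So $\|\Delta_n\omega_0^\infty\|_p\simeq2^{(\kappa-3/p)n}$. Finally, $\|\Delta_nv_0^\infty\|_p\simeq2^{-n}\|\Delta_n\omega_0^\infty\|_p$, since $v_0^\infty$ is divergence-free.
\end{proof}

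\end{document}
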